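\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[margin=27truemm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\ceq}{\coloneqq}
\numberwithin{equation}{section}

\begin{document}

\title{A Brauer--Siegel theorem for cusp forms of large weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the growth, as the weight tends to infinity, of the algebraic part of the non-central critical $L$-values of cusp forms of level one. To do so, we show that the height of the space of period polynomials is governed by the Mahler measure of $1+x+y$.
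\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

In \cite{Iw}, Iwasawa wrote the relative class number $h_p^-$ of the $p$-th cyclotomic field as the index of a Stickelberger ideal. Its size is given by a theorem of Brauer--Siegel type due to Ankeny and Chowla \cite{AC}, which implies
\[
\log h_p^-=\frac p4\log\frac{p}{4\pi^2}+O(\log p).
\]

In \cite{Hi}, Hindry raised the problem of finding such theorems for Tate--Shafarevich groups. He considered abelian varieties, and the function field case was studied in \cite{HP}. For a modular abelian variety of analytic rank zero, the relevant quantity $L(A,1)/\Omega_A$ is again essentially a lattice index, by a formula of Agashe and Stein \cite{AS}.

In \cite{DSW}, Dummigan, Stein and Watkins studied the Tate--Shafarevich groups of cusp forms of higher weight. By the Bloch--Kato conjecture, these groups should account for the large primes in the algebraic parts of critical $L$-values. This leads to the Brauer--Siegel problem in the weight aspect: how fast do the algebraic parts grow with the weight? The closest results that we know are those of Berman and Freixas i Montplet \cite{BF} and of Chinburg, Guignard and Soul\'e \cite{CGS} on Petersson norms of integral cusp forms. Petersson norms see only the product of the even and the odd period, whereas the problem requires each period separately.

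We solve this problem in level one at the non-central critical points, with an explicit second term. At the central point we obtain only the upper bound.

Let $k\geq 12$ be even and $w=k-2$. Let $S_k$ be the real vector space of cusp forms of weight $k$ on $SL_2(\Z)$ with real Fourier coefficients, $d=k/12+O(1)$ its dimension, and $\T$ its Hecke algebra over $\Z$. The periods of $f\in S_k$ are
\[
r_n(f)\ceq\int_0^\infty f(it)t^n\,dt=\frac{n!}{(2\pi)^{n+1}}L(f,n+1)\qquad(0\leq n\leq w).
\]

\begin{definition}
For $\ep=\pm$, let $\cP_k^\ep\subset S_k^*$ be the group generated by the $r_n$ with $0<n<w$ and $(-1)^n=\ep$. It is a $\T$-stable lattice (see Section \ref{sec:lattice}). For an integer $2\leq s\leq k-2$, put
\[
h_k(s)\ceq\bigl[\cP_k^{\ep}:\T\,r_{s-1}\bigr],\qquad \ep=(-1)^{s-1}.
\]
\end{definition}

This index is the product of the completed $L$-values at $s$ of all normalized eigenforms, divided by a period (Lemma \ref{lem:index}). We have $h_k(s)=h_k(k-s)$. Its relation with Tate--Shafarevich groups is conjectural and is not used below.

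\begin{thm}\label{thm:BS}
As $k\to\infty$, uniformly for integers $k/2<s\leq k-2$,
\[
\log h_k(s)=\frac{k}{12}\log\frac{\Gamma(s)}{(2\pi)^{s-k/2}}+\frac{\zeta'(-1)}{2}\,k^2+o(k^2).
\]
\end{thm}

Let $W^+$ and $W^-$ be the spaces of even and odd period polynomials of degree $w$. The height $H(W^\pm)$ is the covolume of the lattice of integral polynomials in $W^\pm$, for the Euclidean norm on coefficients. The main step in the proof of Theorem \ref{thm:BS} is to show that the two heights have the same size. Their common rate of growth is the Mahler measure evaluated by Smyth \cite{Sm}:
\[
\mu\ceq\int_0^1\!\!\int_0^1\log\bigl|1+e^{2\pi ia}+e^{2\pi ib}\bigr|\,da\,db=\frac{3\sqrt3}{4\pi}L(\chi_{-3},2)=0.32306\ldots
\]

\begin{thm}\label{thm:height}
For each sign, $\log H(W^\pm)=\dfrac{\mu}{12}k^2+o(k^2)$.
\end{thm}

By a theorem of Ihara and Takao (see \cite{Br}), the coefficients of the even period polynomials vanishing on both axes are exactly the relations $\sum_{i<j}a_{ij}\{\overline\sigma_{2i+1},\overline\sigma_{2j+1}\}=0$ of weight $k$ in the depth-graded motivic Lie algebra. The integral relations form a lattice of rank $d$. Minkowski's theorem and Hadamard's inequality therefore give the following.

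\begin{cor}
For large $k$, there is a non-zero integral relation of weight $k$ with $\max|a_{ij}|\leq e^{(\mu+o(1))k}$. Any $d$ independent integral relations include one with $\max|a_{ij}|\geq e^{(\mu-o(1))k}$.
\end{cor}

Section \ref{sec:lattice} contains the integral estimates. In Section \ref{sec:height}, we prove Theorem \ref{thm:height} by solving the inhomogeneous three-term equation with a bound independent of the weight. In Section \ref{sec:BS}, we compare the even and odd period determinants by a positivity argument and deduce Theorem \ref{thm:BS}. Section \ref{sec:centre} concerns the central point.

\section{The lattices of period polynomials}\label{sec:lattice}

For positive numbers we write $a\approx b$ if $\log(a/b)=O(k\log k)$.

Let $V$ be the space of real homogeneous polynomials of degree $w$ in $X,Y$, with the norm $\|\cdot\|$ for which the monomials are orthonormal. The two lattices
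\[
V_\Z\ceq\bigoplus_{n}\Z\,X^nY^{w-n},\qquad V'_\Z\ceq\bigoplus_n\Z\binom wnX^nY^{w-n}
\]
are stable under linear substitutions with integer coefficients. They are dual to each other for the $GL_2(\Z)$-invariant symmetric form
\[
\Bigl\langle\sum a_nX^nY^{w-n},\sum b_nX^nY^{w-n}\Bigr\rangle\ceq\sum_n(-1)^n\binom wn^{-1}a_nb_{w-n}.
\]
For a subspace $U\subset V$, put $U_\Z\ceq U\cap V_\Z$ and $U'_\Z\ceq U\cap V'_\Z$.

Put $Z=-X-Y$, so that $\mathfrak S_3$ acts on $V$ by permuting $X,Y,Z$. Fix a sign $\ep$ and let $\eta=-\ep$. Define
\begin{align*}
A^\ep&\ceq\{P\in V\mid P(-X,Y)=\ep P(X,Y),\ P(Y,X)=\eta P(X,Y)\},\\
B^\ep&\ceq\{F\in V\mid \text{each transposition of $X,Y,Z$ multiplies $F$ by $\eta$}\}.
\end{align*}
We use the operators
\begin{gather*}
NP\ceq P(X,Y)+P(Y,Z)+P(Z,X),\qquad \Pi P\ceq N\bigl(P(X,Y)+\eta P(Y,X)\bigr),\\
\nabla P\ceq P(X,Y)-P(X-Y,Y).
\end{gather*}
Thus $\Pi/6$ is the $\mathfrak S_3$-equivariant projection onto $B^\ep$, and
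\[
W^\ep=\operatorname{Ker}(N\colon A^\ep\to B^\ep).
\]
We drop the superscript $\ep$ when it is fixed.

Let $W_0^\ep\subset W^\ep$ consist of the polynomials without the monomials $X^w$ and $Y^w$. Then $W^-_0=W^-$ and $W^+=W_0^+\oplus\R(X^w-Y^w)$. This sum is orthogonal and compatible with both lattices. By the Eichler--Shimura theorem \cite[\S1.1]{KZ}, the map
\[
\rho^\ep(f)\ceq\sum_{\substack{0<n<w\\(-1)^n=\ep}}(-1)^{[n/2]}\binom wn r_n(f)X^{w-n}Y^n
\]
is an isomorphism $S_k\to W_0^\ep$. Since $W_0^\ep$ is defined over $\mathbb Q$, the group $\cP_k^\ep$ is a lattice, and $\rho^\ep$ identifies its dual lattice with $(W_0^\ep)'_\Z$. The Hecke operators act on period polynomials through integral combinations of integer matrices, with $X^w-Y^w$ as an eigenvector \cite{Ma,PP}. Hence these lattices are $\T$-stable.

In the displayed basis of $V_\Z$ or of $V'_\Z$, the operator $\nabla$ lowers the degree in $X$ by one, and its leading coefficients are $1,2,\dots,w$ in some order. Therefore
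\begin{equation}\label{eq:nabla}
\operatorname{Ker}\nabla=\R Y^w,\qquad [L\cap\nabla V:\nabla L]=w!\qquad(L=V_\Z,\ V'_\Z),
\end{equation}
and $\nabla V$ consists of the polynomials divisible by $Y$.

\begin{lem}\label{lem:coker}
For $L=V_\Z$ and $L=V'_\Z$, the index of $N(A\cap L)$ in $B\cap L$ is at most $6^{w+1}w!$.
\end{lem}

\begin{proof}
If $G\in L$ satisfies $G(-X,Y)=\ep G(X,Y)$, then $\Pi G\in N(A\cap L)$. For any $P\in L$, this applies to $G=P(Z,Y)+\ep P(X-Y,Y)$, and then $\Pi G=\eta\,\Pi\nabla P$. Also $\Pi(X^w-\eta Y^w)=0$. Hence $\Pi J\subset N(A\cap L)$, where $J\ceq\nabla L+\Z(X^w-\eta Y^w)$. By \eqref{eq:nabla}, $J$ has index $w!$ in $L$. The lemma follows from $6(B\cap L)\subset\Pi L\subset B\cap L$.
\end{proof}

\begin{lem}\label{lem:I}
The index $I^\ep\ceq[W_\Z:W'_\Z]$ satisfies $\log I^\ep=k^2/24+O(k\log k)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:coker},
\[
I^\ep=\frac{[A_\Z:A'_\Z]}{[NA_\Z:NA'_\Z]}\approx\frac{[A_\Z:A'_\Z]}{[B_\Z:B'_\Z]}.
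\]
For fixed $q$ and any $c$, Stirling's formula gives
\begin{equation}\label{eq:stirling}
\sum_{\substack{0\leq n\leq w/2\\ n\equiv c\bmod q}}\log\binom wn=\frac{w^2}{4q}+O(w\log w).
\end{equation}
The case $q=2$ shows that $[A_\Z:A'_\Z]\approx e^{w^2/8}$.

Every prime power dividing $\binom wn$ is at most $w$. So the $2$-part and the $3$-part of $[B_\Z:B'_\Z]$ are at most $w^{w+1}$, and we may compute this index over $R=\Z[\omega,1/6]$, where $\omega=e^{2\pi i/3}$. The forms
\[
\xi_1=X+\omega Y+\omega^2Z,\qquad \xi_2=\omega X+Y+\omega^2Z
\]
are an $R$-basis of the linear forms. Both lattices are $GL_2(R)$-stable after tensoring with $R$, so they have the $R$-bases $\xi_1^n\xi_2^{w-n}$ and $\binom wn\xi_1^n\xi_2^{w-n}$ respectively. A three-cycle multiplies $\xi_1,\xi_2$ by $\omega^2,\omega$, and a transposition exchanges them. Thus $B_\Z\otimes R$ has a basis consisting of the non-zero polynomials
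\[
\xi_1^n\xi_2^{w-n}+\eta\,\xi_1^{w-n}\xi_2^n\qquad(0\leq n\leq w/2,\ \ 2n\equiv w\bmod 3).
\]
The case $q=3$ of \eqref{eq:stirling} gives $[B_\Z:B'_\Z]\approx e^{w^2/12}$, and $1/8-1/12=1/24$.
\end{proof}

\section{Proof of Theorem \ref{thm:height}}\label{sec:height}

\subsection{The inhomogeneous three-term equation}

For $F\in V$, put
\[
|F|_*\ceq\max\{|F(X,Y)|\mid X,Y\in\mathbb C,\ |X|,|Y|,|Z|\leq1\}.
\]
Divide $\mathbb P^1(\mathbb C)$, with coordinate $x=X/Y$, into the closed regions $D_X,D_Y,D_Z$ on which the indicated variable has the largest absolute value. The common boundary of $D_X$ and $D_Y$ is the arc
\[
\gamma\ceq\{e^{i\theta}\mid 2\pi/3\leq\theta\leq4\pi/3\},
\]
which we orient as part of $\partial D_Y$, that is, by increasing $\theta$. The next lemma is a case of Weil's integral formula for analytic polyhedra \cite{We}. We give the short proof.

\begin{lem}\label{lem:cauchy}
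For $F\in B$, let
\[
Q\ceq\sum_{n=0}^wc_nX^nY^{w-n},\qquad c_n\ceq\frac1{2\pi i}\int_\gamma F(t,1)\frac{dt}{t^{n+1}}.
\]
Then $Q\in V$, $Q(Y,X)=\eta Q(X,Y)$, $\|Q\|\leq|F|_*$ and $NQ=F$.
\end{lem}

\begin{proof}
The substitution $t\mapsto 1/t=\bar t$ shows that $c_n$ is real and that $c_{w-n}=\eta c_n$. The bound is Bessel's inequality. Fix a point $v=(X,Y)$ over the interior of one of the three regions. For a linear form $L$, consider the meromorphic differential
\[
\omega_L\ceq F(u)\Bigl(\frac{L(v)}{L(u)}\Bigr)^{w+1}\frac{u_2\,du_1-u_1\,du_2}{Yu_1-Xu_2},\qquad u=(u_1:u_2)\in\mathbb P^1(\mathbb C).
\]
For $L=X,Y,Z$, its only possible pole in $D_L$ is at $v$, where the residue is $F(v)$. Hence
\[
F(v)=\frac1{2\pi i}\sum_{L=X,Y,Z}\int_{\partial D_L}\omega_L.
\]
The arc $\gamma$ contributes
\begin{equation}\label{eq:Q}
\frac1{2\pi i}\int_\gamma(\omega_Y-\omega_X)=\frac1{2\pi i}\int_\gamma F(t,1)\frac{Y^{w+1}-(X/t)^{w+1}}{Yt-X}\,dt=Q(X,Y).
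\end{equation}
The substitution $(X,Y)\mapsto(Y,Z)$ has determinant $1$, fixes $F$ and permutes the three regions cyclically. So the other two arcs contribute $Q(Y,Z)$ and $Q(Z,X)$.
\end{proof}

The polynomial $Q$ need not have parity $\ep$. Correcting this requires solving a difference equation.

\begin{prop}\label{prop:inverse}
There is an absolute constant $C$ such that, for all large $k$, every $F\in B$ equals $NP$ for some $P\in A$ with $\|P\|\leq C|F|_*$.
\end{prop}

\begin{proof}
Let $|F|_*\leq 1$. It suffices to find $P\in A$ with $\|P\|=O(1)$ and $|F-NP|_*\leq1/2$, since we can then iterate.

Take $Q$ as in Lemma \ref{lem:cauchy} and put $Q^*(X,Y)\ceq Q(-X,Y)$. Then
\begin{equation}\label{eq:first}
Q+\ep Q^*\in A,\qquad N(Q+\ep Q^*)=F+\ep NQ^*.
\end{equation}
The function
\[
\varphi(x)\ceq\frac1{2\pi i}\int_\gamma\frac{F(t,1)}{t+x}\,dt
\]
is holomorphic for $\Real x<1/2$ and real for real $x$. It satisfies $|\varphi(x)|\leq\frac13(\frac12-\Real x)^{-1}$. Replace $X$ by $-X$ in \eqref{eq:Q}, split the integral in two, and substitute $t\mapsto1/t$ in the second part. We obtain
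\begin{equation}\label{eq:Qstar}
Q^*(X,Y)=Y^w\varphi(X/Y)+\eta X^w\varphi(Y/X)\qquad(XY\neq0,\ \Real(X/Y)\leq0).
\end{equation}

Let $\Theta$ be the set of points at which two of $|X|,|Y|,|Z|$ equal $1$ and the third lies in $(0,1]$. By the maximum principle on the three regions, $|\cdot|_*$ is the supremum over $\Theta$. On $\Theta$, all six ratios of $X,Y,Z$ have real part in $[-1,0]$. So \eqref{eq:Qstar} gives
\[
NQ^*=\sum_{\mathrm{cyc}}Y^w\psi(X/Y)\quad\text{on }\Theta,\qquad\text{where }\ \psi(x)\ceq\varphi(x)+\eta\varphi(-1-x),
\]
the sum being over the cyclic permutations of $X,Y,Z$.

The function $\psi$ is bounded by an absolute constant on the strip $|\Real x+\frac12|\leq0.95$. Let $\psi_m$ be its Taylor polynomial of degree $m$ at $-\frac12$. Choose an absolute constant $m$ such that $|\psi-\psi_m|\leq1/6$ on the disc $|x+\frac12|\leq0.9$. This disc contains $D_Y$. At a point of $\Theta$ with $x=X/Y$ outside the disc, we therefore have $|X|=|Z|=1$, so that $\Real x=-\frac12$, $|x|^2>1.06$ and $|Y|=1/|x|$. At such a point
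\[
|Y^w(\psi-\psi_m)(x)|=O(|x|^{m-w}),
\]
which is at most $1/6$ for large $k$. Hence
\begin{equation}\label{eq:error}
\Bigl|NQ^*-\sum_{\mathrm{cyc}}Y^w\psi_m(X/Y)\Bigr|_*\leq\frac12.
\end{equation}

Let $g$ be the polynomial with $g(0)=0$ and $g(x)-g(x+1)=\psi_m(x)$. Its degree and coefficients are $O(1)$. Since $\psi_m(-1-x)=\eta\psi_m(x)$, the polynomial $\ep g(-x)$ satisfies the same two conditions, and so equals $g(x)$. Thus
\[
R\ceq Y^wg(X/Y)+\eta X^wg(Y/X)
\]
belongs to $A$. From $g(x)+\eta g(-1-x)=\psi_m(x)$ we get $NR=\sum_{\mathrm{cyc}}Y^w\psi_m(X/Y)$. By \eqref{eq:first} and \eqref{eq:error}, we can take $P=Q+\ep Q^*-\ep R$.
\end{proof}

\subsection{A Toeplitz determinant and the end of the proof}

Let $\cR_m$ be the space of real homogeneous polynomials of degree $m$ in three independent variables $x_1,x_2,x_3$, with the monomials orthonormal. Let $\cR_m^\ep$ be the subspace on which transpositions act by $\eta$. Its dimension is $m^2/12+O(m)$. Denote by $e\colon\cR_m\to\cR_{m+1}$ the multiplication by $x_1+x_2+x_3$, and put $T\ceq e^*e$. This operator commutes with $\mathfrak S_3$ and has spectrum in $(0,9]$. We need an equivariant form of the multivariable Szeg\H{o} theorem (cf.\ \cite{De}).

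\begin{prop}\label{prop:szego}
We have $\log\det(T|\cR_m^\ep)=\mu m^2/6+o(m^2)$.
\end{prop}

\begin{proof}
Let $\nu$ be the distribution of $|x_1+x_2+x_3|^2$ on the unit torus, so that $\int\log t\,d\nu(t)=2\mu$. Fix $j\geq0$. The diagonal entry of $T^j$ at a monomial whose exponents are all at least $j$ equals $\int t^j\,d\nu$. For $1\neq\sigma\in\mathfrak S_3$, the diagonal entry of $\sigma T^j$ at a monomial vanishes unless two of its exponents differ by at most $j$. Therefore
\[
\operatorname{tr}T^j=\dim\cR_m\int t^j\,d\nu+O_j(m),\qquad\operatorname{tr}\sigma T^j=O_j(m).
\]
Let $U$ be either $\cR_m^\ep$ or its orthogonal complement. It follows that the eigenvalue distribution of $T|U$ tends to $\nu$. As the logarithm is upper semicontinuous on $[0,9]$,
\begin{equation}\label{eq:upper}
\log\det(T|U)\leq2\mu\dim U+o(m^2).
\end{equation}

For a lower bound, order the monomials of $\cR_m$ lexicographically and apply the Gram--Schmidt process to their images under $e$. Each resulting vector has the form $eG$, where $G$ has leading coefficient $1$. Jensen's formula, applied to one variable at a time, shows that the mean of $\log|G|$ on the torus is non-negative. The $L^2$-norm of a function is at least its geometric mean, so $\log\|eG\|\geq\mu$. Hence $\log\det T\geq2\mu\dim\cR_m$. Since $\det T$ is the product of the two determinants in \eqref{eq:upper}, both inequalities there are asymptotic equalities.
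\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:height}]
The substitution $(x_1,x_2,x_3)=(X,Y,Z)$ maps $\cR^\ep_w$ onto $B$, with kernel $e\cR_{w-1}^\ep$. Give $B$ the quotient Euclidean norm $\|\cdot\|_B$. The map $N$ lifts to
\[
A\ni P\longmapsto P(x_1,x_2)+P(x_2,x_3)+P(x_3,x_1)\in\cR_w^\ep,
\]
so $\|NP\|_B\leq3\|P\|$. By the Cauchy--Schwarz inequality, $|F|_*\leq k\|F\|_B$. Proposition \ref{prop:inverse} now shows that the non-zero singular values of $N\colon A\to B$ lie in $[1/(Ck),3]$. Hence
\[
H(W)\covol_B(NA_\Z)\approx\covol(A_\Z)\approx1.
\]

Let $\Lambda_m$ be the lattice of integral polynomials in $\cR_m^\ep$. The image of $\Lambda_w$ in $B$ lies between $NA_\Z$ and $B_\Z$. So Lemma \ref{lem:coker} gives
\[
\covol_B(NA_\Z)\approx\frac{\covol(\Lambda_w)}{\covol(e\Lambda_{w-1})}=\frac{\covol(\Lambda_w)}{\covol(\Lambda_{w-1})}\det(T|\cR^\ep_{w-1})^{-1/2}.
\]
The signed orbit sums of monomials form an orthogonal basis of $\Lambda_m$, and all but $O(m)$ of them have norm $\sqrt6$. Thus $\covol(\Lambda_w)\approx\covol(\Lambda_{w-1})$, and $H(W)\approx\det(T|\cR^\ep_{w-1})^{1/2}$. The theorem follows from Proposition \ref{prop:szego}.
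\end{proof}

\section{Proof of Theorem \ref{thm:BS}}\label{sec:BS}

Let $E$ be the monomial in $E_4,E_6$ of weight $k-12d\in\{0,4,6,8,10,14\}$. The forms
\[
\Phi_b\ceq E\Delta^dj^{\,b-1}\qquad(1\leq b\leq d)
\]
are a basis of the lattice $S_k(\Z)$ of cusp forms with integral coefficients. Let $G^\ep$ be the covolume of $\rho^\ep(S_k(\Z))$ in $W_0^\ep$. Define the period $\Omega^\ep\ceq|\det(\lambda_a(\Phi_b))|$, where $\lambda_1,\dots,\lambda_d$ is a basis of $\cP_k^\ep$. By Section \ref{sec:lattice},
\begin{equation}\label{eq:Omega}
\Omega^\ep=\frac{G^\ep}{\covol((W_0^\ep)'_\Z)}\approx\frac{G^\ep}{H(W^\ep)\,I^\ep}.
\end{equation}

\begin{lem}\label{lem:index}
Let $\ep=(-1)^{s-1}$, and let $f$ run over the normalized eigenforms in $S_k$. If no $L(f,s)$ vanishes, then
\[
h_k(s)=\frac1{\Omega^\ep}\prod_f\frac{\Gamma(s)}{(2\pi)^s}|L(f,s)|.
\]
\end{lem}

\begin{proof}
The pairing $(t,g)\mapsto a_1(tg)$ between $\T$ and $S_k(\Z)$ is perfect. Let $t_1,\dots,t_d$ be the basis of $\T$ dual to the $\Phi_b$. Let $u\in\T\otimes\R$ act on each $f$ by $r_{s-1}(f)$. Then $r_{s-1}=a_1\circ u$, so $(r_{s-1}(t_a\Phi_b))$ is the matrix of $u$. Its determinant is $\prod_fr_{s-1}(f)$.
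\end{proof}

We estimate the product $\Omega^+\Omega^-$ and the quotient $\Omega^+/\Omega^-$ in turn.

\subsection{The product of the two periods}

Let $(f,g)=\int_{SL_2(\Z)\backslash\mathbb H}f\bar g\,y^{w}dx\,dy$ and $D_k\ceq\det((\Phi_a,\Phi_b))$. For $P\in W^+$ and $Q\in W^-$, put
\[
\{P,Q\}\ceq\langle P,Q^\sharp\rangle,\qquad Q^\sharp\ceq Q(X+Y,Y)-Q(X-Y,Y).
\]
The equation $NQ=0$ and its image under $X\mapsto-X$ read
\begin{equation}\label{eq:lewis}
Q(X+Y,Y)+Q(X+Y,X)=Q(X,Y)=Q(X-Y,Y)+Q(Y-X,X).
\end{equation}
Hence $Q^\sharp\in A^+$. As $Q^\sharp(1,0)=0$, it follows that $\{X^w-Y^w,Q\}=0$. Haberland's formula \cite[Theorem 3.3]{PP} therefore takes the form
\begin{equation}\label{eq:haberland}
3\cdot2^{k-1}(f,g)=\pm\{\rho^+(f),\rho^-(g)\}\qquad(f,g\in S_k),
\end{equation}
with a sign depending only on $k$.

\begin{prop}\label{prop:product}
We have $I^+\Omega^+\Omega^-\approx2^{kd}D_k$.
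\end{prop}

\begin{proof}
The pairing $\{\cdot,\cdot\}$ is integral on $(W_0^+)_\Z\times(W^-)'_\Z$, and it is non-degenerate by \eqref{eq:haberland}. Let $\delta\geq1$ be the absolute value of its determinant on these lattices. Taking determinants in \eqref{eq:haberland} gives $(3\cdot2^{k-1})^dD_k=\delta\,I^+\Omega^+\Omega^-$. It suffices to prove that $\delta\leq12^dw!$.

Let $Q\in W^-$ pair integrally with $W^+_\Z$. The lattice $W^+_\Z$ is saturated in $V_\Z$, and $W^+=A^+\cap\operatorname{Ker}\Pi$, where $\Pi$ is taken with $\ep=+$. With orthogonal complements for $\langle\cdot,\cdot\rangle$, we get
\[
Q^\sharp\in V'_\Z+(W^+)^\perp=V'_\Z+(A^+)^\perp+B^+.
\]
Apply the operator $P\mapsto P(X,Y)+P(-X,Y)-P(Y,X)-P(Y,-X)$. It is multiplication by $4$ on $A^+$, it kills $(A^+)^\perp$, and it equals $2\nabla$ on $B^+$. So $4Q^\sharp-\nabla F\in V'_\Z$ for some $F\in B^+$. Put
\[
R\ceq4Q(X,Y)+4Q(X+Y,Y)-F.
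\]
Then $\nabla R=4Q^\sharp-\nabla F\in V'_\Z$, and $R(X,Y)+R(Y,X)=12Q$ by \eqref{eq:lewis}. By \eqref{eq:nabla}, $R$ lies in one of $w!$ fixed cosets of $V'_\Z+\R Y^w$. Taking odd parts, we see that $12Q$ lies in one of at most $w!$ cosets of $V'_\Z$. Hence $(W^-)'_\Z$ has index at most $12^dw!$ in the lattice of all such $Q$. This index is $\delta$.
\end{proof}

\begin{prop}\label{prop:HS}
We have
\[
\log D_k=-\Bigl(\zeta'(-1)-\frac1{24}+\frac{\log4\pi}{12}\Bigr)k^2+o(k^2).
\]
\end{prop}

\begin{proof}
Let $\mathcal L$ be the line bundle of modular forms of weight $12$ on the $j$-line $\mathbb P^1_\Z$, with the metric $|f|(4\pi y)^6$. By the theorem of Bost and K\"uhn \cite{Ku}, its arithmetic self-intersection number is
\[
\overline{\mathcal L}^{\,2}=144\bigl(\zeta'(-1)+\tfrac12\zeta(-1)\bigr).
\]
The arithmetic Hilbert--Samuel theorem of \cite{BF} (see also \cite{CGS}) says that $H^0(\mathcal L^m\otimes\Omega^1)$, with its natural $L^2$-norm, has logarithmic covolume $-\frac12\overline{\mathcal L}^{\,2}m^2+o(m^2)$. This lattice is $S_{12m+2}(\Z)\,dq/q$, and the squared norm is a constant multiple of $(4\pi)^{12m}(f,f)$. This proves the proposition for $k\equiv2\bmod 12$.

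Any other large weight can be joined to a smaller and to a larger such weight by boundedly many steps of length $4$ or $6$. So it is enough to show that $D_{k+c}\leq k^{O(k)}D_k$ for $c=4,6$. The series $E_c$ is bounded on the standard fundamental domain, and for $m\geq1$
\[
\int_k^\infty e^{-4\pi my}y^{w+c}dy\leq2k^c\int_k^\infty e^{-4\pi my}y^wdy.
\]
Splitting the domain at $y=k$ and using Parseval's identity above that height, we get $(E_cf,E_cf)\ll k^c(f,f)$. The forms $E_c\Phi_b$, together with at most one further form $E'\Delta^{d+1}$, are a basis of $S_{k+c}(\Z)$. Here $E'$ is a monomial in $E_4,E_6$ of weight at most $14$. The further form has norm at most $e^{O(k)}$, because $|\Delta|y^6$ is bounded. The required inequality follows.
\end{proof}

\subsection{The quotient of the two periods and the end of the proof}

The sign property of the integrand in \eqref{eq:andreief} below is the one used by Lam \cite{La} and Wang \cite{Wa} to prove the linear independence of periods. We use it to compare minors of opposite parity.

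\begin{prop}\label{prop:quotient}
We have $G^+\approx G^-$.
\end{prop}

\begin{proof}
Let $\widetilde G^+$ be defined like $G^+$, but with the terms $n=0,w$ included in $\rho^+$. We first show that $\widetilde G^+\approx G^+$. The region $0\leq x\leq1$, $y\geq\frac12$ meets only finitely many translates of the fundamental domain. Parseval's identity on this region gives $|a_m(f)|\ll2^{w/2}\sqrt m\,e^{\pi m}(f,f)^{1/2}$. By modularity,
\begin{equation}\label{eq:fold}
r_n(f)=\int_1^\infty f(it)\kappa_n(t)\,dt,\qquad\kappa_n(t)\ceq t^n+(-1)^{k/2}t^{w-n}.
\end{equation}
Hence $|r_n(f)|\leq k^{O(k)}(f,f)^{1/2}$ for $0\leq n\leq w$. On the other hand, \eqref{eq:haberland} gives $(f,f)\leq e^{O(k)}\|\rho^+(f)\|\,\|\rho^-(f)\|$. Together these imply
\[
|r_0(f)|\leq k^{O(k)}(f,f)^{1/2}\leq k^{O(k)}\|\rho^+(f)\|.
\]
The quadratic forms defining $\widetilde G^+$ and $G^+$ differ by the rank one form $2r_0^2$. So $\widetilde G^+\approx G^+$.

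For $\mathbf n=(n_1,\dots,n_d)$ with $0\leq n_a\leq w$, put $M(\mathbf n)\ceq\det(r_{n_a}(\Phi_b))$. By \eqref{eq:fold} and Andr\'eief's identity,
\begin{equation}\label{eq:andreief}
M(\mathbf n)=\int_{1<t_1<\dots<t_d}\det\bigl(\kappa_{n_a}(t_c)\bigr)\det\bigl(\Phi_b(it_c)\bigr)\,dt_1\cdots dt_d.
\end{equation}
For $t>1$, the values $E(it)$ and $\Delta(it)$ are positive and $j(it)$ is increasing. So the second determinant is a positive multiple of a positive Vandermonde determinant.

Next, a non-zero linear combination of the $d$ functions $e^{-wu/2}\kappa_{n_a}(e^u)$ is a sum of at most $2d$ real exponentials, and so has at most $2d-1$ real zeros. It is even or odd in $u$, and so has at most $d-1$ positive zeros. Hence the first determinant vanishes either identically or nowhere. Thus the integrand in \eqref{eq:andreief} does not change sign.

Now suppose that $0<n_a<w$ for all $a$. Since $\kappa_{n-1}+\kappa_{n+1}=(t+t^{-1})\kappa_n$, replacing every $r_{n_a}$ by $r_{n_a-1}+r_{n_a+1}$ multiplies the integrand by $\prod_c(t_c+t_c^{-1})\geq2^d$. Therefore
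\[
2^d|M(\mathbf n)|\leq\Bigl|\sum_{\mathbf e\in\{\pm1\}^d}M(\mathbf n+\mathbf e)\Bigr|,
\]
and $|M(\mathbf n)|\leq|M(\mathbf n+\mathbf e)|$ for some $\mathbf e$. By the Cauchy--Binet formula, each of $G^+$, $\widetilde G^+$, $G^-$ is within a factor $2^k$ of the maximum of $|M(\mathbf n)|\prod_a\binom w{n_a}$ over the corresponding indices. Adjacent binomial coefficients differ by a factor of at most $w$. We conclude that $G^+\leq2^kw^dG^-$ and $G^-\leq2^kw^d\widetilde G^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BS}]
Insert Theorem \ref{thm:height}, Lemma \ref{lem:I} and Proposition \ref{prop:quotient} into \eqref{eq:Omega}. This gives $\log(\Omega^+/\Omega^-)=o(k^2)$. By Lemma \ref{lem:I} and Propositions \ref{prop:product} and \ref{prop:HS},
\[
\log(\Omega^+\Omega^-)=\Bigl(\frac{\log2}{12}-\zeta'(-1)+\frac1{24}-\frac{\log4\pi}{12}-\frac1{24}\Bigr)k^2+o(k^2).
\]
Hence, for each sign,
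\[
\log\Omega^\pm=-\Bigl(\frac{\zeta'(-1)}2+\frac{\log2\pi}{24}\Bigr)k^2+o(k^2).
\]
Whenever Lemma \ref{lem:index} applies, we therefore have
\begin{equation}\label{eq:final}
\log h_k(s)=\frac k{12}\log\frac{\Gamma(s)}{(2\pi)^{s-k/2}}+\frac{\zeta'(-1)}2k^2+\sum_f\log|L(f,s)|+o(k^2),
\end{equation}
uniformly in $s$. For $s\geq k/2+1$, the Euler product and Deligne's bound give $\zeta(3/2)^{-2}\leq L(f,s)\leq\zeta(3/2)^2$. So the lemma applies, and the sum over $f$ is $O(k)$.
\end{proof}

\section{The central point}\label{sec:centre}

If $k\equiv2\bmod4$, then $r_{k/2-1}=0$. Suppose that $4\mid k$. Jin \cite{Ji} has proved that $L(f,k/2)>0$ for every normalized eigenform $f\in S_k$, so \eqref{eq:final} holds for $s=k/2$. The convexity bound $L(f,k/2)\leq k^{O(1)}$ and the inequality $h_k(k/2)\geq1$ give the following.

\begin{cor}
Put $b_k\ceq\frac k{12}\log\Gamma(k/2)+\frac12\zeta'(-1)k^2$. As $k\to\infty$ through multiples of $4$,
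\[
\log h_k(k/2)\leq b_k+o(k^2),\qquad \min_f\log L(f,k/2)\geq-b_k+o(k^2).
\]
\end{cor}

By \eqref{eq:final}, Theorem \ref{thm:BS} extends to the central point if and only if $\sum_f\log L(f,k/2)=o(k^2)$. A uniform bound $L(f,k/2)\geq e^{-o(k)}$ would suffice. We do not prove this.

\begin{example}
For $k=12$, the lattices $(W_0^+)_\Z$ and $W^-_\Z$ are generated by
\[
X^8Y^2-3X^6Y^4+3X^4Y^6-X^2Y^8,\qquad 4X^9Y-25X^7Y^3+42X^5Y^5-25X^3Y^7+4XY^9.
\]
Thus $r_2:r_4=14:9$ and $r_1:r_3:r_5=48:25:20$. For $s=6,7,8,9,10$, the index $h_{12}(s)$ equals $20$, $9$, $25$, $14$, $48$ respectively.
\end{example}

\begin{thebibliography}{99}

\bibitem{AS} A. Agashe and W. Stein, \emph{Visible evidence for the Birch and Swinnerton-Dyer conjecture for modular abelian varieties of analytic rank zero}, Math. Comp. \textbf{74} (2005), 455--484.

\bibitem{AC} N. C. Ankeny and S. Chowla, \emph{The class number of the cyclotomic field}, Proc. Nat. Acad. Sci. USA \textbf{35} (1949), 529--532.

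\bibitem{BF} R. Berman and G. Freixas i Montplet, \emph{An arithmetic Hilbert--Samuel theorem for singular hermitian line bundles and cusp forms}, Compos. Math. \textbf{150} (2014), 1703--1728.

\bibitem{Br} F. Brown, \emph{Depth-graded motivic multiple zeta values}, Compos. Math. \textbf{157} (2021), 529--572.

\bibitem{CGS} T. Chinburg, Q. Guignard and C. Soul\'e, \emph{On the slopes of the lattice of sections of hermitian line bundles}, J. Number Theory \textbf{228} (2021), 294--341.

\bibitem{De} C. Deninger, \emph{Mahler measures and Fuglede--Kadison determinants}, M\"unster J. Math. \textbf{2} (2009), 45--63.

\bibitem{DSW} N. Dummigan, W. Stein and M. Watkins, \emph{Constructing elements in Shafarevich--Tate groups of modular motives}, in: Number theory and algebraic geometry, London Math. Soc. Lecture Note Ser. \textbf{303}, 2003, 91--118.

\bibitem{Hi} M. Hindry, \emph{Why is it difficult to compute the Mordell--Weil group?}, in: Diophantine geometry, CRM Series \textbf{4}, Ed. Norm., Pisa, 2007, 197--219.

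\bibitem{HP} M. Hindry and A. Pacheco, \emph{An analogue of the Brauer--Siegel theorem for abelian varieties in positive characteristic}, Mosc. Math. J. \textbf{16} (2016), 45--93.

\bibitem{Iw} K. Iwasawa, \emph{A class number formula for cyclotomic fields}, Ann. of Math. \textbf{76} (1962), 171--179.

\bibitem{Ji} S. Jin, \emph{Zagier's central period conjecture and determination of eigenforms by fixed quadratic twists}, arXiv:2612.28377.

\bibitem{KZ} W. Kohnen and D. Zagier, \emph{Modular forms with rational periods}, in: Modular forms (Durham, 1983), Horwood, 1984, 197--249.

\bibitem{Ku} U. K\"uhn, \emph{Generalized arithmetic intersection numbers}, J. Reine Angew. Math. \textbf{534} (2001), 209--236.

\bibitem{La} K. Lam, \emph{Consecutive Rankin--Cohen bases, full-spark periods, and divisor-tau congruences}, arXiv:2610.10052.

\bibitem{Ma} Yu. I. Manin, \emph{Periods of parabolic forms and $p$-adic Hecke series}, Math. USSR Sb. \textbf{21} (1973), 371--393.

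\bibitem{PP} V. Pa\c{s}ol and A. A. Popa, \emph{Modular forms and period polynomials}, Proc. Lond. Math. Soc. \textbf{107} (2013), 713--743.

\bibitem{Sm} C. J. Smyth, \emph{On measures of polynomials in several variables}, Bull. Austral. Math. Soc. \textbf{23} (1981), 49--63.

\bibitem{Wa} W. Wang, \emph{Modular $L$-functions and Chebyshev systems}, arXiv:2611.02933.

\bibitem{We} A. Weil, \emph{L'int\'egrale de Cauchy et les fonctions de plusieurs variables}, Math. Ann. \textbf{111} (1935), 178--182.

\end{thebibliography}

\end{document}
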